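\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\BK{\mathbb K}
\def\BT{\mathbb T}
\def\cS{\mathscr S}
\def\cR{\mathcal R}
\def\cA{\mathcal A}
\def\cM{\mathcal M}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\cO{\mathcal O}
\def\cZ{\mathcal Z}
\def\La{\Lambda}
\def\ve{\varepsilon}
\def\bPhi{\bar\Phi}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{Skein modules of genus one Whitehead manifolds of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

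\begin{abstract}
Hoste and Przytycki conjectured that the Kauffman bracket skein module of a contractible open 3-manifold other than $\BR^3$ is neither finitely generated nor free. We prove this for all increasing unions of solid tori built from finitely many patterns, in particular for all periodic ones. The patterns are arbitrary. We also show that the full genus one case, which we do not settle, is equivalent to a detection property of finitely many colors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Skein modules of Whitehead manifolds}
Let $\cR=\BZ[q^{\pm1/2}]$, and let $\cS(M)$ be the Kauffman bracket skein module over $\cR$ of an oriented 3-manifold $M$. The module $\cS(\BR^3)$ is free of rank one. A {\em Whitehead manifold} is a contractible open 3-manifold not homeomorphic to $\BR^3$. It has {\em genus one} if it is a union of solid tori
\begin{equation}\label{eq.tower}
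M=\bigcup_{k\ge1}V_k,\qquad V_k\subset \operatorname{int}V_{k+1}.
\end{equation}
The core of $V_k$ is a knot $P_k\subset V_{k+1}$, called the $k$-th {\em pattern}.

J.~Hoste and J.~Przytycki \cite{HP} proved that $\cS(M)$ is infinitely generated, torsion free and not free for a class of genus one manifolds which contains Whitehead's example; see also \cite{Pr}. They conjectured that the same holds for all Whitehead manifolds.

We say that a genus one manifold has {\em finite type} if \eqref{eq.tower} can be chosen so that the pairs $(V_{k+1},V_k)$ fall into finitely many homeomorphism classes. The patterns may occur in any order and with any framings. For example, $M$ has finite type if it is {\em periodic}, i.e. $V_{k+1}=h(V_k)$ for all $k$ and one homeomorphism $h$ of $M$.

\begin{thm}\label{thm.1}
Suppose $M$ is a genus one Whitehead manifold of finite type. Then $\cS(M)$ is torsion free, has infinite rank, and is not free. In particular, the Hoste-Przytycki conjecture holds for $M$.
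\end{thm}

\subsection{Wrapping number through cables}
The skein module of a solid torus $V$ is a polynomial ring in the core. It has the Chebyshev basis $e_0,e_1,\dots$, where $\deg e_n=n$. A framed knot $P\subset V$ defines a linear map $P_*:\cS(V)\to\cS(V)$. The {\em wrapping number} $\eta$ of $P$ is the least number of points in which a meridian disk meets $P$. One always has $\deg P_*(e_n)\le\eta n$.

The wrapping conjecture of \cite{HP} asserts that the degree of a link in $V$ equals its wrapping number. It would give equality for all $n$, and with it the whole genus one case. However, Q.~Ren \cite{Ren} has found a counterexample. We use the following substitute.

\begin{thm}\label{thm.2}
For every knot $P\subset V$ of wrapping number $\eta>0$ there is an integer $N(P)>0$ such that $\deg P_*(e_n)=\eta n$ whenever $N(P)$ divides $n$.
\end{thm}

The coefficient of $e_{\eta n}$ in $P_*(e_n)$ is a $q$-hypergeometric sum, and it equals $1$ when $n=0$. We construct recurrences which express the value at $0$ through values at arbitrarily large $n$. For this the summand is placed in a module over a quantum torus. The obstructions to such recurrences can be read from leading terms in this module, and each obstruction produces a meridian disk meeting $P$ in fewer than $\eta$ points.

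Several ingredients come from earlier work. The existence of recurrences is due to Wilf and Zeilberger \cite{WZ}, and for colored Jones functions to Garoufalidis and L\^e \cite{GL}. Our control of their singularities is modeled on the theory of $b$-functions \cite{Ka} and of holonomic $q$-difference systems \cite{Sa}. Surfaces were built from leading terms of gluing equations by Yoshida \cite{Yo} and Tillmann \cite{Ti}. Euler characteristics of normal surfaces appear as exponents of $q$ in \cite{FK,GHRS}.

\subsection{General genus one manifolds}
Theorem \ref{thm.1} falls short of the full conjecture. We do not treat higher genus, nor arbitrary sequences of patterns. In genus one we can say exactly what is missing. A {\em Whitehead pattern} is a null-homotopic knot in $V$ of positive wrapping number. Call it {\em $m$-invisible} if $P_*(e_n)\in\cR e_0$ for all $n\le m$.

\begin{thm}\label{thm.3}
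If for some $m$ no Whitehead pattern is $m$-invisible, then the Hoste-Przytycki conjecture holds for all genus one Whitehead manifolds. Otherwise there is a genus one Whitehead manifold $M$ with $\cS(M)\cong\cR$.
\end{thm}

\subsection{Organization of the paper}
Section \ref{sec.torus} gives a non-vanishing criterion for $q$-hypergeometric sums. In Section \ref{sec.sum} we write the top coefficient of $P_*(e_n)$ as such a sum. Section \ref{sec.surf} verifies the criterion using normal surfaces. The three theorems are proved in Section \ref{sec.proofs}.

\section{Quantum torus and hypergeometric sums}\label{sec.torus}

Throughout, $\BK=\BQ(q)$, $\{k\}=q^k-q^{-k}$, and $\{k\}!=\{1\}\cdots\{k\}$.

\subsection{The criterion}\label{sec.crit}
Write $z=(z_0,\dots,z_d)\in\BZ^{d+1}$. Fix the following data:
\begin{itemize}
\item integral linear forms $\ell_1,\dots,\ell_J$ with no common non-trivial zero on $\{z_0=0\}$, and numbers $\ve_1,\dots,\ve_J\in\{0,1\}$;
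\item a quadratic form $Q$ and a linear form $\lambda$ such that $Q+\lambda$ takes integer values;
\item a character $\sigma:\BZ^{d+1}\to\{\pm1\}$.
\end{itemize}
Put $\la z,z'\ra=Q(z+z')-Q(z)-Q(z')$. Let $\cZ$ be the set of all $z$ such that $\ell_j(z)\le0$ whenever $\ve_j=0$. We assume that $\ell_j\ge0$ on $\cZ$ whenever $\ve_j=1$, and that $\cZ\cap\{z_0=m\}$ is finite for all $m\ge0$. Define
\begin{equation}\label{eq.sum}
g(m)=\sum_{z\in\cZ,\ z_0=m}F(z),\qquad
F(z)=\sigma(z)\,q^{Q(z)+\lambda(z)}\,
\frac{\prod_{\ve_j=1}\{\ell_j(z)\}!}{\prod_{\ve_j=0}\{-\ell_j(z)\}!}.
\end{equation}

A {\em weight} is a pair $w=(\xi,u)\in\BZ^{d+1}\times\BZ^J$ with $\xi_0=0$. Put $v_j=u_j+|\ell_j(\xi)|$. The weight is {\em admissible} if
\begin{align}
&v_j\ge0\ \text{ and }\ v_j\,\ell_j(\xi)=0\quad\text{for all } j,\label{eq.adm1}\\
&\la\xi,z\ra+\sum_ju_j\ell_j(z)=s\,z_0\quad\text{for all $z$ and some integer } s=s(w).\label{eq.adm2}
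\end{align}
Its {\em exponent} is
$$\rho(w)=\lambda(\xi)+\sum_j\left(\tfrac12|\ell_j(\xi)|+\ve_ju_j\right).$$
An admissible weight $w'$ is {\em subordinate} to $w$ if, for every $j$, each of the three conditions $\ell_j(\xi')>0$, $\ell_j(\xi')<0$, $v'_j>0$ implies the same condition for $w$.

\begin{theorem}\label{r.crit}
Suppose every admissible weight $w$ with $s(w)>0$ satisfies one of the following:
\begin{itemize}
\item[(i)] $\rho(w)>0$;
\item[(ii)] some weight subordinate to $w$ is not a rational multiple of $w$.
\end{itemize}
Then for every large $k$ there is a recurrence
\begin{equation}\label{eq.rec}
p(q^m)\,g(m)=\sum_{i=0}^{r-1}p_i(q^m)\,g(m+k+i)\qquad(m\ge0)
\end{equation}
with $p,p_i\in\BK[Y^{\pm1}]$ and $p(1)\ne0$. In particular, if $g(0)\neq0$, then $g(m)\ne0$ for infinitely many $m$.
\end{theorem}

\subsection{The module of the summand}
Let $\mu_1,\dots,\mu_J$ be indeterminates. Define $\varphi_j:\BZ\to\BK(\mu_j)$ by
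$$\varphi_j(0)=1,\qquad \varphi_j(x+1)=(\mu_jq^{x+\ve_j}-\mu_j^{-1}q^{-x-\ve_j})\,\varphi_j(x).$$
For all $z\in\BZ^{d+1}$ put
$$F_\mu(z)=\sigma(z)\,q^{Q(z)+\lambda(z)}\prod_j(-1)^{(1-\ve_j)\ell_j(z)}\varphi_j(\ell_j(z)).$$
We can set $\mu_j=1$ for all $j$ with $\ve_j=0$, and the result vanishes outside $\cZ$. After that we can set the remaining $\mu_j$ to $1$. This gives the function $F$ on $\cZ$, extended by zero.

Let $X_0,\dots,X_d$ be further indeterminates, where $X_i$ stands for $q^{z_i}$. For an integral linear form $\ell$, let $X^\ell$ be the monomial which stands for $q^{\ell(z)}$. Put $Z_j=q^{\ve_j}\mu_jX^{\ell_j}$. Consider the space $\BK(X,\mu)\Phi$, where $\Phi$ is a symbol. For $f\in\BK(X,\mu)$ and $\xi\in\BZ^{d+1}$ define
\begin{align*}
E^\xi(f\Phi)&=f|_{X_i\to q^{\xi_i}X_i}\cdot\frac{F_\mu(z+\xi)}{F_\mu(z)}\,\Phi,\\
U_j(f\Phi)&=f|_{\mu_j\to q\mu_j}\cdot(Z_j-Z_j^{-1})\,\Phi.
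\end{align*}
Here the ratio is regarded as a rational function of $X$ and $\mu$. These operators are invertible and commute with each other. We write $E^\xi=\prod E_i^{\xi_i}$. From the definitions,
\begin{align}
U_j\Phi&=(Z_j-Z_j^{-1})\Phi,\label{eq.U}\\
E^\xi\Phi&=\pm q^{Q(\xi)+\lambda(\xi)}X^{\la\xi,\cdot\ra}\prod_jU_j^{\ell_j(\xi)}\,\Phi.\label{eq.E}
\end{align}

The operators $X_i,E_i,\mu_j,U_j$ give an action of a quantum torus $\BT$, in which $E_iX_i=qX_iE_i$, $U_j\mu_j=q\mu_jU_j$, and all other pairs of generators commute. Write $Y=X_0$ and $S=E_0$. We divide the generators into two commuting families. Let
$$\cA=\BK[Y^{\pm1},E_1^{\pm1},\dots,E_d^{\pm1},\mu_1^{\pm1},\dots,\mu_J^{\pm1}],$$
and let $\Gamma$ be the free abelian group generated by $S,X_1,\dots,X_d,U_1,\dots,U_J$. For $\gamma\in\Gamma$, the automorphism $f\mapsto f^\gamma=\gamma f\gamma^{-1}$ of $\cA$ multiplies each variable by a power of $q$, and every choice of powers occurs. Put
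$$\cM=\BT\Phi=\sum_{\gamma\in\Gamma}\cA\gamma\Phi .$$

\begin{lemma}\label{r.rank}
The $\cA$-module $\cM$ is torsion free and has finite rank.
\end{lemma}
\begin{proof}
Consider the bilinear form $H=\la\cdot,\cdot\ra+\sum c_j\,\ell_j\otimes\ell_j$ on $\{z_0=0\}$. Its determinant has degree at most one in each $c_j$, and is non-zero when all $c_j$ are large. Hence $H$ is non-degenerate for some choice of signs $c_j=\pm1$.

Take leading terms in $\BK(X,\mu)$, first with respect to the degree in which $\deg\mu_j=c_j$, and then lexicographically in $X_1,\dots,X_d$. Suppose $f\ne0$ and $\xi_0=0$. The leading exponent in $X_1,\dots,X_d$ of $E^\xi(f\Phi)$ is that of $f$ plus $H(\xi,\cdot)$. These exponents are distinct for distinct $\xi$. So the elements $E^\xi(f\Phi)$ are linearly independent over $\BK(Y,\mu)$, and there is no torsion.

The rank is bounded by the counting argument of \cite{WZ}. Suppose $\gamma_1\Phi,\dots,\gamma_r\Phi$ are independent over $\cA$. Multiplying them by the monomials of $\cA$ with exponents in $[1,T]$ gives $rT^{d+J+1}$ elements independent over $\BK$. These have a common denominator, a product of $O(T)$ binomials $q^{2i}Z_j^2-1$. The numerators are Laurent polynomials of degree $O(T)$ in $d+J+1$ variables. For large $T$ the implied constants do not depend on the $\gamma_i$. Hence $r$ is bounded.
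\end{proof}

\subsection{Leading terms}
A homomorphism $w:\Gamma\to\BZ$ defines a weight by $\xi_i=w(X_i)$ and $u_j=w(U_j)$. Conversely, we regard an admissible weight as a homomorphism by setting $w(S)=s(w)$. For an admissible weight put
$$C_w=E^\xi\, Y^{-s(w)}\mu^{-u}\in\cA.$$
Then $C_w\gamma=q^{w(\gamma)}\gamma C_w$ for all $\gamma\in\Gamma$.

Fix a homomorphism $w$. It defines a grading of $\BT$ with $\cA$ in degree $0$. Let $\cM_m=\sum_{w(\gamma)\ge m}\cA\gamma\Phi$. Then $\bigoplus_m\cM_m/\cM_{m+1}$ is a graded $\BT$-module, generated by the image $\bPhi\in\cM_0/\cM_1$ of $\Phi$.

\begin{lemma}\label{r.graded}
Suppose $\bPhi\ne0$. Then $w$ is admissible and $s(w)=w(S)$. For every $w'$ subordinate to $w$ one has $C_{w'}^2\bPhi=\pm q^{2\rho(w')}\bPhi$.
\end{lemma}
\begin{proof}
If an element of $\BT$ kills $\Phi$, then its part of lowest degree kills $\bPhi$, and so is not a monomial. Applied to \eqref{eq.U}, this shows that the minimum of $u_j,\ell_j(\xi),-\ell_j(\xi)$ is attained at least twice. This is \eqref{eq.adm1}. Applied to \eqref{eq.E} for the operators $E_0,\dots,E_d$, it gives \eqref{eq.adm2} with $s=w(S)$.

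Replace $w'$ by $2w'$, so that all $u'_j$ are even. We must now show $C_{w'}\bPhi=\pm q^{\rho(w')}\bPhi$. Put $l_j=\ell_j(\xi')$. We claim that
\begin{equation}\label{eq.Ul}
U_j^{l_j}\bPhi=\pm q^{(u'_jl_j+|l_j|)/2}\,Z_j^{u'_j}\bPhi .
\end{equation}
Suppose $\ell_j(\xi)\neq 0$ has sign $c$. Then $U_j\bPhi=\pm Z_j^{-c}\bPhi$, and hence $U_j^l\bPhi=\pm q^{-cl(l-1)/2}Z_j^{-cl}\bPhi$ for all $l\in\BZ$. Subordination gives $u'_j=-|l_j|=-cl_j$, and \eqref{eq.Ul} follows. Suppose $\ell_j(\xi)=0$. Then $l_j=0$. Either $u'_j=0$, or $u_j>0$ and $Z_j^2\bPhi=\bPhi$. Again \eqref{eq.Ul} holds.

Substitute \eqref{eq.Ul} into \eqref{eq.E} for $\xi'$. By \eqref{eq.adm2} for $w'$, the variables $X_i$ combine to $Y^{s(w')}$. The same equation at $z=\xi'$ says $Q(\xi')+\frac12\sum u'_jl_j=0$. Therefore $E^{\xi'}\bPhi=\pm q^{\rho(w')}Y^{s(w')}\mu^{u'}\bPhi$.
\end{proof}

For a prime element $\pi\in\cA$, the subscript $\pi$ denotes localization at the ideal $(\pi)$. Let $\mathbf 1$ be the point where all variables of $\cA$ equal $1$.

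\begin{lemma}\label{r.local}
Assume the hypothesis of Theorem \ref{r.crit}. Suppose $w(S)>0$ and $\pi(\mathbf 1)=0$. Then $(\cM_0)_\pi=(\cM_m)_\pi$ for all $m\ge0$.
\end{lemma}
\begin{proof}
It is enough to show that each $\gamma\bPhi$ with $w(\gamma)\ge0$ is killed by an element of $\cA$ prime to $\pi$. We may assume $\bPhi\neq0$. By Lemma \ref{r.graded}, $\gamma\bPhi$ is killed by
$$C_{w'}^2\mp q^{2\rho(w')+2w'(\gamma)}$$
for each $w'$ subordinate to $w$. In case (i), the binomial with $w'=w$ does not vanish at $\mathbf 1$. In case (ii), we have two binomials in multiplicatively independent monomials. They are coprime, so one of them is prime to $\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{r.crit}}
The group $\Gamma$ acts semilinearly on the finite-dimensional space $\cV=\cM\otimes_\cA\Frac\cA$. Let $\cW\subset\cV$ be spanned by all $S^j\Phi$, $j\ge0$, and let $r=\dim\cW$. Then $\Phi,\dots,S^{r-1}\Phi$ is a basis of $\cW$, and $S\cW=\cW$. So for each $k$ we can write
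\begin{equation}\label{eq.b}
\Phi=\sum_{i=0}^{r-1}b_{k,i}\,S^{k+i}\Phi,\qquad b_{k,i}\in\Frac\cA .
\end{equation}
Extend $\Phi,\dots,S^{r-1}\Phi$ to a basis of $\cV$, and let $\La$ be its $\cA$-span. The $b_{k,i}$ all lie in $\cA_\pi$ if and only if $\Phi\in(S^k\La)_\pi$.

Choose $0\ne\Delta\in\cA$ such that $\theta\La$ and $\La$ agree after inverting $\Delta$, whenever $\theta$ is one of the generators of $\Gamma$ or its inverse. Then
\begin{equation}\label{eq.step}
(\gamma\theta\La)_\pi=(\gamma\La)_\pi\quad\text{unless } \pi\mid\Delta^\gamma .
\end{equation}

{\em Step 1.} Suppose that $\pi(\mathbf 1)=0$, that $\pi$ has two monomials of different degrees in $Y$, and that $\pi\nmid\Delta^{S^j}$ for all $j\ge k$. We show that $b_{k,i}\in\cA_\pi$.

Let $\Gamma'\subset\Gamma$ be the stabilizer of the ideal $(\pi)$. An element $\gamma\in\Gamma$ multiplies the ratio of our two monomials by $q^{w(\gamma)}$, where $w$ is a homomorphism vanishing on $\Gamma'$. Order the monomials so that $w(S)>0$. The set of all $\gamma$ with $\pi\mid\Delta^\gamma$ is a finite union of cosets of $\Gamma'$. So $w<m$ on this set, for some $m>0$.

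Any two points of $\{w\ge m\}$ are joined by a lattice path inside this half-space: take the steps which increase $w$ first. By \eqref{eq.step}, the lattices $(\gamma\La)_\pi$ with $w(\gamma)\ge m$ are all equal to one lattice $\La_\infty$. It contains $(\cM_m)_\pi$, and hence contains $\Phi$ by Lemma \ref{r.local}. By \eqref{eq.step} again, $(S^k\La)_\pi=(S^j\La)_\pi$ for all $j\ge k$. Thus $(S^k\La)_\pi=\La_\infty\ni\Phi$.

{\em Step 2.} Let $t_1,\dots,t_h$ be the variables of $\cA$ other than $Y$, in the following order: the $\mu_j$ with $\ve_j=0$, the other $\mu_j$, and then $E_1,\dots,E_d$. Expand a non-zero $f\in\cA$ in powers of the $t_i-1$. Let $\ord f$ be the lexicographically least exponent, and let $\ini f\in\BK[Y^{\pm1}]$ be its coefficient. The map $\ini$ is multiplicative.

Take $k$ so large that $(\ini\Delta)(q^j)\ne0$ for all $j\ge k$. Write $b_{k,i}=D_i/D$, where $D$ is the least common denominator. By Step 1, a prime factor of $D$ is non-zero at $\mathbf 1$, or is free of $Y$ up to a unit, or divides some $\Delta^{S^j}$ with $j\ge k$. In each case its initial coefficient is non-zero at $Y=1$. Hence $(\ini D)(1)\ne0$.

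{\em Step 3.} We show that $\ord D_i\ge\ord D$ whenever $D_i\ne0$. Give the $t_i-1$ arbitrary positive integer weights. This defines a discrete valuation of $\Frac\cA$, trivial on $\BK(Y)$ and invariant under $S$. Let $\cO$ be its ring.

Choose $\gamma$ such that $\Delta^\gamma$ is non-zero at $t_1=\dots=t_h=1$. Then $\Delta^\gamma$ is a unit of $\cO$, so $S$ maps the lattice $\cO\gamma\La$ onto itself. Intersect this lattice with $\cW$ and rescale. We get an $\cO$-lattice $\La_1\subset\cW$ with $\Phi\in\La_1=S\La_1$.

Put $\La_2=\sum_{j\ge0}\cO S^j\Phi\subset\La_1$. Then $S\La_2\subset\La_2$, and these two lattices have the same colength in $\La_1$. So they are equal. The reduction of $\La_2$ modulo the maximal ideal has dimension $r$ and is spanned by the $S^j\Phi$, hence by the first $r$ of them. Thus $\Phi,\dots,S^{r-1}\Phi$ is a basis of $\La_2$, and so is its image under $S^k$. This shows $b_{k,i}\in\cO$.

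After multiplying by a monomial, we may assume that $D$ and the $D_i$ are polynomials. Choose weights which induce the lexicographic order on their finitely many exponents. The claim follows.

{\em Step 4.} By Lemma \ref{r.rank}, the operator $D-\sum D_iS^{k+i}$ kills $\Phi$ in $\cM$. Hence it kills the function $F_\mu$, where $E_i$ acts by shifting $z_i$, and $Y$ by multiplication by $q^{z_0}$.

Divide the operator by the largest power of $t_1-1$ dividing $D$, and set $t_1=1$. Repeat this for all the variables $\mu_j$ in order. Step 3 shows that no poles appear. The resulting operator kills $F$, extended by zero. Now multiply by $\tau_1^{-z_1}\cdots\tau_d^{-z_d}$ and sum over $z_1,\dots,z_d$, with $z_0=m\ge0$ fixed. The sums are finite, and $E_i$ becomes multiplication by $\tau_i$. Continue the same procedure with $\tau_1,\dots,\tau_d$. We arrive at \eqref{eq.rec} with $p=\ini D$. The last assertion of the theorem follows by taking $m=0$. \qed

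\section{Skein module of the solid torus}\label{sec.sum}

\subsection{Definitions and basic facts}\label{sec.basic}
The module $\cS(M)$ is spanned over $\cR$ by isotopy classes of framed links in $M$, including the empty link. The relations are $L=q^{1/2}L_0+q^{-1/2}L_\infty$ for the two smoothings of a crossing, and that a trivial loop equals $-q-q^{-1}$. For $M$ as in \eqref{eq.tower} one has $\cS(M)=\varinjlim\cS(V_k)$.

For a solid torus, $\cS(V)=\cR[\mathsf z]$, where $\mathsf z$ is the framed core \cite{Pr}. The Chebyshev basis is given by $e_0=1$, $e_1=\mathsf z$, $e_{n+1}=\mathsf ze_n-e_{n-1}$. A link meeting a meridian disk in $j$ points has degree at most $j$. Hence a knot $P$ of wrapping number $\eta$ satisfies
\begin{equation}\label{eq.top}
P_*(e_n)=c_P(n)\,e_{\eta n}+(\text{terms of lower degree}),\qquad c_P(n)\in\cR .
\end{equation}
A change of framing multiplies each $e_j$ by a unit, and a reflection inverts $q^{1/2}$. So the vanishing of $c_P(n)$ depends only on $n$ and the homeomorphism class of $(V,P)$.

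\subsection{State sum}
From now until the end of Section \ref{sec.surf} we fix an oriented knot $P$ with $\eta>0$. Write $V=(\text{annulus})\times[-1,1]$, and take a diagram of $P$ with at least one crossing. It has two annular regions, the {\em inner} and the {\em outer} one. The other regions are disks, and their number equals the number of crossings.

At a crossing, let $B_1,B_2$ be the corners swept out when the over-strand turns counterclockwise, and let $A_1,A_2$ be the other two. Denote by $ij$ the half-edge between $B_i$ and $A_j$. Choose the labels so that $11$ and $22$ form the over-strand. Given an integer $z_f$ for each region $f$, put
$$x=z_{B_1}-z_{B_2},\quad y=z_{A_1}-z_{A_2},\quad k=z_{B_1}+z_{B_2}-z_{A_1}-z_{A_2},\quad d_{ij}=z_{B_i}-z_{A_j}.$$
Define
$$Q=\frac12\sum_{\text{crossings}}(x^2-y^2),\qquad
\lambda=2\sum_{\text{disk regions}}z_f-\frac12\sum_{\text{corners}}z_c,$$
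where $z_c$ is the value on the region containing the corner $c$. The function $Q+\lambda$ takes integer values.

\begin{lemma}\label{r.state}
For $\nu\ge0$ one has
\begin{equation}\label{eq.state}
c_P(2\nu)=\pm\sum_z\sigma(z)\,q^{Q+\lambda}\,
\frac{\prod_{h\ \mathrm{outgoing}}\{\nu+d_h\}!}
{\prod_{\mathrm{crossings}}\{k\}!\ \prod_{h\ \mathrm{incoming}}\{\nu-d_h\}!}.
\end{equation}
Here $h$ runs over half-edges, and $\sigma$ is the product of $(-1)^k$ over the negative crossings. The sum is over all $z$ equal to $0$ on the inner region and to $\eta\nu$ on the outer region, such that all arguments in the denominator are non-negative. These conditions imply $|d_h|\le\nu$ for all $h$.
\end{lemma}
\begin{proof}
For an edge of the diagram let $\delta$ be the value of $z$ on its right minus the value on its left. Along $P$, the number $\delta$ increases by $k\ge0$ at an overpass and decreases by $k$ at an underpass. The conditions on incoming half-edges say that $\delta\ge-\nu$ just before an overpass and $\delta\le\nu$ just before an underpass. Following $P$ from any edge to the next pass of each kind, we get $|\delta|\le\nu$. This is the last assertion.

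Put $n=2\nu$. We use the standard identification, up to signs, of the bracket colored by $e_n$ with the $U_q(\mathfrak{sl}_2)$ invariant of the $(n+1)$-dimensional module \cite{KM,Tu}. Cut the diagram along a radius to get a tangle. Up to sign, the coefficient of $e_j$ in $P_*(e_n)$ is the trace of this tangle on the multiplicity space of the module with highest weight $j$. By \eqref{eq.top}, $\pm c_P(n)$ is therefore its trace on the space of weight $\eta n$, or equally of weight $-\eta n$.

Let $\mathsf v_i$, $0\le i\le n$, be the standard basis, with $\mathsf v_i$ of weight $n-2i$. Turn all crossings upwards. The positive and the negative crossing act by
\begin{align*}
\mathsf v_i\otimes\mathsf v_j&\mapsto\sum_{k\ge0}q^{\frac{(n-2i+2k)(n-2j-2k)+k(k-1)}2}\,G_{ijk}\,\mathsf v_{j+k}\otimes\mathsf v_{i-k},\\
\mathsf v_j\otimes\mathsf v_i&\mapsto\sum_{k\ge0}(-1)^kq^{-\frac{(n-2i)(n-2j)+k(k-1)}2}\,G_{ijk}\,\mathsf v_{i-k}\otimes\mathsf v_{j+k},
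\end{align*}
where
$$G_{ijk}=\frac{\{n-i+k\}!\,\{j+k\}!}{\{n-i\}!\,\{j\}!\,\{k\}!}.$$
An edge of weight $2\delta$ contributes $q^{2\delta}$ for each clockwise turn.

Conservation of weight identifies the states with the functions $z$ above, the weight of an edge being $2\delta$. Then $G_{ijk}$ gives the five factorials of \eqref{eq.state} at the crossing. For both signs of the crossing, the quadratic part of the exponent equals
$$\tfrac12(x^2-y^2)-\tfrac12\Big(\sum_{\rm outgoing}\delta^2-\sum_{\rm incoming}\delta^2\Big).$$
The second term cancels in the sum over all crossings.

By the Gauss-Bonnet formula for each region, the turns contribute the exponent $2\sum_{\rm disks}z_f$, minus the values of $z$ at the top and bottom corners of every crossing. These are the $A$ corners at a positive crossing and the $B$ corners at a negative one. Adding the linear terms $-k/2$ and $k/2$ respectively, we get $\lambda$.
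\end{proof}

\subsection{Admissible weights of the diagram}\label{sec.weights}
Fix $N\ge1$ and put $\nu=Nz_0$. Let $z_1,\dots,z_d$ be the values on the disk regions. Then the sum in \eqref{eq.state} has the form \eqref{eq.sum}, with
$$(\ell,\ve)=\begin{cases}(d_h+\nu,\,1)&\text{for an outgoing half-edge $h$,}\\ (d_h-\nu,\,0)&\text{for an incoming half-edge $h$,}\\ (-k,\,0)&\text{for a crossing.}\end{cases}$$
Lemma \ref{r.state} gives the assumptions on $\cZ$ in Section \ref{sec.crit}.

A weight consists of a function $\xi$ on regions which vanishes on the two annular ones, and of five numbers $u_{ij},u_0$ at each crossing. From now on $x,y,k,d_h$ are evaluated at $\xi$. To the corners of a crossing assign the numbers
\begin{equation}\label{eq.corner}
\psi_{B_1}=x+u_{11}+u_{12}-u_0,\qquad \psi_{A_1}=-y-u_{11}-u_{21}+u_0,
\end{equation}
and those obtained by exchanging the indices $1$ and $2$ everywhere. The linear form in \eqref{eq.adm2} is $\sum_c\psi_cz_c+b\nu$, where
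$$b=\sum_{\rm outgoing}u_h-\sum_{\rm incoming}u_h=\sum_{\rm outgoing}v_h-\sum_{\rm incoming}v_h .$$
The two expressions agree because both halves of an edge have the same $|d_h|$. Thus \eqref{eq.adm2} says that the $\psi_c$ sum to zero around every disk region. Let $a$ be their sum around the outer region. Then
\begin{equation}\label{eq.srho}
s(w)=N(\eta a+b),\qquad
\rho(w)=\lambda(\xi)+\frac12\sum_{\rm crossings}|k|+\frac12\sum_{\text{half-edges}}v_h+\frac b2 .
\end{equation}

\section{Normal surfaces}\label{sec.surf}

The goal of this section is the following.

\begin{proposition}\label{r.hyp}
The sum of Section \ref{sec.weights} satisfies the hypothesis of Theorem \ref{r.crit}.
\end{proposition}

\subsection{Columns and walls}
The graph dual to the diagram cuts the annulus into squares, one for each crossing. Corners lying in annular regions are truncated by the boundary. The part of $V$ over a square is a {\em column}, and the part over a dual edge is a {\em wall}. Each wall is punctured once by $P$.

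We triangulate each column by five ideal tetrahedra, as in \cite{CM}. Remove the two strands. Cut along the vertical strip above the over-strand and the one below the under-strand, and collapse each copy of these strips to an edge. The result is an octahedron. Its poles $o$ and $o'$ represent the over-strand and the under-strand. Its equator has vertices $+,-,+',-'$ in this order, where $+,+'$ represent the top of the column and $-,-'$ the bottom. The equatorial edges are the four vertical edges of the column. The edges $o+$ and $o+'$ are identified, and so are $o'-$ and $o'-'$. The tetrahedra are
$$(o,+,+',-),\quad(o,+,+',-'),\quad(o',-,-',+),\quad(o',-,-',+'),\quad(+,+',-,-').$$
The first four correspond to the half-edges. Two faces of each of them form the wall met by that half-edge.

Consider a normal surface in a column. We record its intersection numbers with the edges as follows:
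\begin{itemize}
\item $W_c$ for the vertical edge at the corner $c$;
\item $L$ and $L'$ for the diagonals $++'$ and $--'$;
\item $\alpha_h$ and $\beta_h$ for the edges going up and down from the puncture in the wall of the half-edge $h$.
\end{itemize}
The identifications say $\alpha_{11}=\alpha_{22}=:\alpha$ and $\beta_{12}=\beta_{21}=:\beta$.

In a tetrahedron, consider the three sums of intersection numbers of opposite edges. The two largest are equal, and they exceed the third by twice the number of quadrilaterals. Write $M_{ij}=\max(W_{B_i},W_{A_j})$, and define numbers $v_h,v_0$ by
\begin{equation}\label{eq.four}
\begin{aligned}
L+\beta_h&=\alpha+M_h-v_h&&(h=11,22),\\
L'+\alpha_h&=\beta+M_h-v_h&&(h=12,21),\\
L+L'&=\max(W_{B_1}+W_{B_2},\,W_{A_1}+W_{A_2})-v_0.
\end{aligned}
\end{equation}
Write $W_c=T-2\xi_c$ with a constant $T$, and put $u_h=v_h-|d_h|$ and $u_0=v_0-|k|$. The condition on the three sums is then exactly \eqref{eq.adm1}. The three types of quadrilaterals in the $j$-th tetrahedron correspond to $\ell_j(\xi)>0$, $\ell_j(\xi)<0$ and $v_j>0$. Conversely, even integers which satisfy \eqref{eq.four}, \eqref{eq.adm1} and the triangle inequalities on all faces come from a normal surface.

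Put $\zeta_h=\alpha_h-\beta_h$ and $\kappa_h=(\alpha_h+\beta_h-M_h)/2$. Suppose the two sides of the wall of $h$ have intersection numbers $W\ge W'$. In this wall the surface has $(W'+\zeta_h)/2$ arcs passing above the puncture and $(W'-\zeta_h)/2$ arcs passing below it. It also has $(W-W')/2$ arcs which go around the puncture and return, and $\kappa_h$ circles around the puncture.

\begin{lemma}\label{r.column}
(a) Suppose $h,h'$ are the sides of a corner $c$, in counterclockwise order around the crossing. Then $\zeta_h-\zeta_{h'}=\psi_c$.

(b) The two half-edges of a strand have the same value of $\kappa_h+v_h/2$.

(c) The Euler characteristic of the surface is $\frac14\sum_cW_c-\frac12|k|-\frac12\sum_hv_h$.
\end{lemma}
\begin{proof}
(a) By \eqref{eq.four},
$$\zeta_{ii}=L-\tfrac12(W_{B_i}+W_{A_i})+u_{ii},\qquad
\zeta_{ij}=\tfrac12(W_{B_i}+W_{A_j})-u_{ij}-L'\quad(i\ne j),$$
and $L+L'=\frac12\sum W_c-u_0$. Hence $\zeta_{11}-\zeta_{12}=\psi_{B_1}$ and $\zeta_{21}-\zeta_{11}=\psi_{A_1}$. The other two corners are symmetric.

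(b) The common value is $\alpha-L/2$ on the over-strand and $\beta-L'/2$ on the under-strand.

(c) The number of vertices of the surface is
$$\sum W_c+L+L'+\alpha+\beta+\beta_{11}+\beta_{22}+\alpha_{12}+\alpha_{21}.$$
In each tetrahedron, half the number of normal arcs minus the number of normal disks is half the largest of the three sums. Over the five tetrahedra this adds up to
$$\alpha+\beta+\tfrac12\sum M_h+\tfrac14\sum W_c+\tfrac12|k|.$$
Half the number of normal arcs in the walls is $\frac12\sum(\alpha_h+\beta_h)+\frac12\sum W_c$. The Euler characteristic is the first quantity minus the other two. Now use \eqref{eq.four}.
\end{proof}

\subsection{The surface of a weight}\label{sec.glue}
Let $w$ be an admissible weight with all entries divisible by $4$. Choose a simple path in the dual graph from the inner to the outer boundary. The walls over it form a meridian disk $\mathbb D$. Let $T$ be a large multiple of $4$, and put $W_f=T-2\xi_f$. In each column, \eqref{eq.four} leaves $L,\alpha,\beta$ free.

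Changing $L$ adds the same constant to the four $\zeta_h$ of the column. The $\psi_c$ sum to zero around each disk region. So by Lemma \ref{r.column}(a) we can choose the numbers $L\in4\BZ$ such that $\zeta$ agrees on the two sides of every wall not in $\mathbb D$. Going around the regions on the path, we see that $\zeta$ then jumps by the same amount $\pm a$ across all walls of $\mathbb D$.

By Lemma \ref{r.column}(b) we can next choose even $\alpha,\beta$, successively along $P$, such that $\kappa$ agrees on the two sides of every wall but one. At this last wall the two values differ by $|b|/2$.

Increasing $T$, with all $\zeta_h$ and $\kappa_h$ fixed, adds horizontal disks at the top and bottom of each column. Increasing all $\kappa_h$ adds tubes around the strands. After enough of both, all triangle inequalities hold, and we have a normal surface in each column.

Glue these surfaces along the walls. At the exceptional wall, cap the $|b|/2$ innermost extra circles with disks, each meeting $P$ once. On one side of $\mathbb D$ there are $|a|/2$ extra arcs running across the top of $\mathbb D$. On the other side there are $|a|/2$ extra arcs running across the bottom. The remaining curves match. Continue the extra sheets to the top and the bottom of $V$, respectively. This gives a properly embedded surface $\Sigma\subset V$ which meets $P$ in $|b|/2$ points.

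The function $\xi$ vanishes on both annular regions. So $\Sigma$ has the same trace on the inner and the outer vertical annulus of $\partial V$, namely $T$ horizontal strands joined with a shift by $|a|/2$. If $a=0$, then $\partial\Sigma$ consists of longitudes. If $a\ne0$, the trace consists of $|a|/2$ arcs from the bottom to the top. The two copies of each arc are joined by radii, and $\partial\Sigma$ consists of $|a|/2$ meridians.

\begin{lemma}\label{r.euler}
One has
\begin{equation}\label{eq.euler}
\rho(w)=\frac{|a|}2-\chi(\Sigma)+\frac{|b|+b}2 .
\end{equation}
\end{lemma}
\begin{proof}
We compute $\chi(\Sigma)$ by inclusion and exclusion. The four walls of a column contain $\sum_cW_c$ arcs, and we subtract half of this number from the value in Lemma \ref{r.column}(c). We add $W_f$ for the vertical edge in each disk region. We also add $|a|/2$ for the arcs in $\mathbb D$ which were not glued, and $|b|/2$ for the caps. Thus
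$$\chi(\Sigma)=\sum_{\rm disks}W_f-\frac14\sum_{\rm corners}W_c-\frac12\sum|k|-\frac12\sum v_h+\frac{|a|+|b|}2 .$$
There are as many disk regions as crossings, so the first two terms add up to $-\lambda(\xi)$. Now compare with \eqref{eq.srho}.
\end{proof}

\subsection{Proof of Proposition \ref{r.hyp}}
Let $w$ be admissible with $\eta a+b>0$. Conditions (i) and (ii) are not affected by positive scaling, so we may assume that the entries of $w$ are divisible by $4$. Let $\Sigma$ be the surface of Section \ref{sec.glue}.

{\em Case 1. No component of $\Sigma$ is a sphere.} Suppose the component $\Sigma_i$ has $m_i$ meridians in its boundary. By \eqref{eq.euler},
$$\rho(w)=\sum_i\big(m_i-\chi(\Sigma_i)\big)+\frac{|b|+b}2 .$$
A component of positive Euler characteristic is a disk. Its boundary is a meridian, since a longitude bounds no disk in $V$. So each term of the sum is non-negative, and a term with $m_i>0$ vanishes only if $\Sigma_i$ is a disk.

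If $b>0$, then $\rho(w)>0$. Suppose $b\le0$. Then $a>0$ and $|b|<\eta a$. If $\rho(w)\le0$, then $\Sigma$ contains $a/2$ meridian disks, which together meet $P$ in at most $|b|/2<\eta a/2$ points. This contradicts the definition of $\eta$. Hence (i) holds.

{\em Case 2. Some component $\Sigma'$ is a sphere.} It meets each column in a normal surface, with intersection numbers $W'_f$ on the vertical edges. These are even because $\Sigma'$ bounds a ball, and they vanish on the annular regions. Put $\xi'=-W'/2$, and define $v'$ and $u'$ by \eqref{eq.four}.

The arcs of $\Sigma'$ match across every wall. By Lemma \ref{r.column}(a), the weight $w'=(\xi',u')$ is admissible and has $a'=0$. Every quadrilateral of $\Sigma'$ belongs to $\Sigma$, so $w'$ is subordinate to $w$. By Lemma \ref{r.column}(b), $\Sigma'$ meets $P$ in $|b'|/2$ points. The count in Lemma \ref{r.euler} applies to $\Sigma'$, with $T=0$, and gives
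$$\rho(w')=-2+\frac{|b'|+b'}2 .$$
In particular $w'\ne0$.

If $w'$ is not a rational multiple of $w$, then (ii) holds. Otherwise it is a positive multiple, by subordination. Then $s(w')>0$, so $b'>0$. A sphere meets $P$ in an even number of points, so $b'\ge4$ and $\rho(w')\ge2$. Hence (i) holds. \qed

\section{Whitehead manifolds}\label{sec.proofs}

\subsection{Proof of Theorem \ref{thm.2}}
Let $g(\nu)=\pm c_P(2\nu)$ be the sum in \eqref{eq.state}. It lies in $\BZ[q^{\pm1}]$, and $g(0)=1$. By Proposition \ref{r.hyp} and Theorem \ref{r.crit},
\begin{equation}\label{eq.inf}
\text{for every $N\ge1$ there are infinitely many $m$ with } g(Nm)\ne0 .
\end{equation}
By \eqref{eq.rec} for $N=1$, the sequence $g$ is {\em $q$-holonomic}, i.e. it satisfies a non-trivial linear recurrence with coefficients in $\BQ[q,q^\nu]$.

We use the theorem of Garoufalidis \cite{Ga}: for a $q$-holonomic sequence of non-zero Laurent polynomials, the lowest degree in $q$ is, for large $\nu$, a quadratic quasi-polynomial in $\nu$.

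By \eqref{eq.state} there is an integer $K$ such that all exponents of $q$ in $g(\nu)$ are less than $K\nu^2$, for all $\nu\ge1$. The sequence $g(\nu)+q^{K\nu^2}$ is $q$-holonomic and has no zero terms. For $\nu\ge1$, its lowest degree equals $K\nu^2$ exactly when $g(\nu)=0$. Let $N$ be a period of the quasi-polynomial. On large multiples of $N$ the lowest degree is a polynomial in $\nu$, and by \eqref{eq.inf} this polynomial is not $K\nu^2$. Hence $g(Nm)\ne0$ for all large $m$. Take $N(P)$ to be a large multiple of $2N$. \qed

\subsection{Rank and freeness}

\begin{lemma}\label{r.free}
Suppose $M$ is a genus one Whitehead manifold.

(a) All but finitely many patterns in \eqref{eq.tower} have positive wrapping number.

(b) The module $\cS(M)$ is torsion free. If its rank is at least $2$, then it is neither free nor finitely generated.
\end{lemma}
\begin{proof}
(a) If $P_k$ has wrapping number $0$, then $V_k$ lies in a ball in $V_{k+1}$. If this happens infinitely often, then $M$ is an increasing union of open balls, and $M\cong\BR^3$ by \cite{Br}.

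(b) As a direct limit of free modules, $\cS(M)$ is flat, and so torsion free. At $q^{1/2}=-1$ the class of a link depends only on its homotopy class. Since $M$ is simply connected, this specialization of $\cS(M)$ is spanned by the empty link. Therefore $\cS(M)$ is not projective of rank at least $2$. Both free modules and finitely generated flat $\cR$-modules are projective.
\end{proof}

\subsection{Proof of Theorem \ref{thm.1}}
Choose \eqref{eq.tower} with finitely many types of pairs. By Lemma \ref{r.free}(a) we may assume that every $P_k$ has wrapping number $\eta_k>0$. Let $N$ be a common multiple of the numbers $N(P_k)$, chosen once for each type.

Suppose an element of $\cS(V_k)$ has degree $n$ divisible by $N$. It is a non-zero multiple of $e_n$ plus terms of lower degree. By Theorem \ref{thm.2} and \eqref{eq.top}, its image in $\cS(V_{k+1})$ has degree exactly $\eta_kn$, which is again divisible by $N$. By induction, the image of $e_{jN}\in\cS(V_1)$ in $\cS(V_k)$ has degree $jN\eta_1\cdots\eta_{k-1}$.

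These degrees are distinct for distinct $j$. So the elements $e_{jN}$, $j\ge0$, are linearly independent in every $\cS(V_k)$, and hence in $\cS(M)$. Thus $\cS(M)$ has infinite rank, and Lemma \ref{r.free}(b) gives the rest. \qed

\begin{remark}
The same proof allows infinitely many types of patterns, as long as there is an $N$ such that $N(P_k)$ divides $N\eta_1\cdots\eta_{k-1}$ for all $k$.
\end{remark}

\subsection{Proof of Theorem \ref{thm.3}}
A composite of finitely many patterns of positive wrapping number has positive wrapping number. This is classical, and it also follows from the degree count above.

Suppose no Whitehead pattern is $m$-invisible, and let $M$ be a genus one Whitehead manifold. Passing to a subsequence in \eqref{eq.tower} and using Lemma \ref{r.free}(a), we may assume that all $P_k$ are Whitehead patterns. Then the core of $V_1$ is a Whitehead pattern in each $V_k$, $k\ge2$. So for each $k$, one of $e_1,\dots,e_m\in\cS(V_1)$ has positive degree in $\cS(V_k)$. A multiple of the empty link remains one in all later tori. Hence a single $e_n$ has positive degree in every $\cS(V_k)$. Then $e_0$ and $e_n$ are independent in $\cS(M)$, and Lemma \ref{r.free}(b) applies.

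Now suppose there are $m$-invisible Whitehead patterns for all $m$. Choose $P_1,P_2,\dots$ inductively, with $P_k$ being $(k\eta_1\cdots\eta_{k-1})$-invisible, and form the union \eqref{eq.tower}. It is contractible. It is not $\BR^3$, because $V_1$ lies in no ball. An element of $\cS(V_j)$ of degree $n$ has degree at most $n\eta_j\cdots\eta_{k-1}$ in $\cS(V_k)$. For $k\ge\max(j,n)$ it therefore becomes a multiple of the empty link in $\cS(V_{k+1})$. The empty link is non-zero in each of the free modules $\cS(V_k)$. Hence $\cS(M)\cong\cR$. \qed

\end{document}
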